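\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmin}{\tau_{\min}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{Density, condensation and the minimal control time of semigroup systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal time for null controllability of an approximately controllable
system on a Hilbert space is shown to be the larger of two frequency-domain
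quantities, a density and a condensation time. The semigroup, the input space
and the admissible control operator are arbitrary. For a single input and
complete generalized eigenvectors both quantities are computed from the spectral
data, with no gap condition, no basis assumption and no bound on the size of the
Jordan blocks. We also give a resolvent criterion at the critical time for
contraction semigroups, and prove that bounded perturbations of the generator
cannot change the minimal exact control time of a single-input system as long as
it remains finite.
\end{abstract}

{\bf 2020 Subject Classification.} 93B05, 93B07, 47D06, 30E05, 42A70.

\section{Introduction}

We study linear systems on a separable complex Hilbert space $H$, written as
\begin{equation}\label{eq:state}
\frac{dx(t)}{dt}=A^*x(t)+C^*u(t).
\end{equation}
The operator $A$ generates a $C_0$ semigroup $(T(t))_{t\ge0}$, the input takes
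values in a Hilbert space $Y$, and $C:D(A)\to Y$ is bounded for the graph norm.
The adjoints are put on the control system because we work with its dual, whose
outputs are $y_x(t)=CT(t)x$. By Douglas's range inclusion lemma (cf.\
\cite[Sec.~11.2]{TW}), the system (\ref{eq:state}) is null-controllable in time
$\tau$ if and only if there is a constant $c$ with
\begin{equation}\label{eq:obs}
\|T(\tau)x\|\le c\,\|y_x\|_{L^2(0,\tau)}\qquad(x\in D(A)).
\end{equation}
It is exactly controllable in time $\tau$ if and only if the same holds with
$\|x\|$ on the left. Our object is the {\em minimal time} $\tmin\in[0,\infty]$,
the infimum of those $\tau$ for which (\ref{eq:obs}) holds.

Two mechanisms are known to make $\tmin$ positive. In hyperbolic problems it is
governed by the density of the frequencies. In parabolic problems it is governed
by the condensation of eigenvalues and eigenvectors, together with the size of
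the control coefficients. Our main result, Theorem \ref{thm:main}, extends both
notions to arbitrary semigroups and input spaces, and shows that together they
determine the time:
\[
\tmin=\max\{\tau_d,\tau_c\}.
\]
The hypotheses are approximate controllability and a resolvent bound, which holds
for every admissible $C$, and for every $C$ if the semigroup is analytic. The
density $\tau_d$ is introduced in Section \ref{sec:density}, and the condensation
time $\tau_c$ in Section \ref{sec:main}.

In Section \ref{sec:jordan} we compute both numbers for single-input systems with
complete generalized eigenvectors. Jacob, Partington and Pott \cite{JPP12}
characterised infinite-time controllability in the presence of finitely many
Jordan blocks, and in their Remark 3.4 they raised the finite-time problem. We
find the minimal time for infinitely many blocks of any size. Section
\ref{sec:critical} treats the endpoint $\tau=\tau_c$ for contraction semigroups,
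and Section \ref{sec:perturb} treats perturbations of the generator.

The closest earlier formulae are these. For separated frequencies on a line the
critical time is $2\pi$ times the upper uniform density, by Beurling's theorem
\cite{Beu}; see \cite{AI,BKL} for extensions. Positive minimal times for
parabolic systems go back to \cite{Dol}. They were computed in \cite{ABGT} for a
Riesz basis of eigenvectors with eigenvalues in a sector. The basis assumption is
removed in \cite{BBM,BM}, provided that the clusters of eigenvalues and the Jordan
blocks have bounded size. Finite-time controllability of diagonal systems is
studied by interpolation in \cite{JPP10,Gau}. Among the general frequency-domain
conditions, the Hautus test of \cite{RW} does not involve the time and is not
sufficient in general (see \cite{JZ}, and \cite{HS} for the present position).
The resolvent condition of \cite{Mil} bounds the time from above for unitary
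groups, and the quantitative Hautus test of \cite{ABGM} bounds it from below. We
know of no earlier formula for the time that applies to general semigroups.

\section{Observation times, and the density of the outputs}\label{sec:density}

Subtracting a constant from $A$ does not affect controllability in a finite time.
{\em We therefore assume throughout that the semigroup is exponentially stable.}
An operator $W\in\LL(D(A),Y)$ is {\em admissible} if
$\|WT(\cdot)x\|_{L^2(0,\infty)}\le\alpha\|x\|$ for some $\alpha$ and all
$x\in D(A)$. The following use of Plancherel's theorem is familiar from the
theory of admissibility; compare \cite{Zw}.

\begin{lemma}\label{lem:planch}
Let $W\in\LL(D(A),Y)$, let $\alpha\in[0,\infty]$ be its best admissibility
constant, and let $\beta=\sup_{\omega\in\RR}\|W(i\omega-A)^{-1}\|$. There is a
constant $c$, depending only on the semigroup, such that $\beta\le c\alpha$ and
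\[
\|WT(\cdot)x\|_{L^2(\eps,\infty)}\le c\beta\eps^{-1}\|x\|
\qquad(x\in D(A),\ \eps>0).
\]
\end{lemma}

\begin{proof}
For $x\in D(A)$ we have
$\|W(i\omega-A)^{-1}x\|\le\int_0^\infty\|WT(t)x\|\,dt\le\alpha\sum_{j\ge0}\|T(j)x\|$,
which gives the first assertion. The Fourier transform of $tWT(t)x$ is
$W(i\omega-A)^{-2}x$, so
\[
\int_0^\infty t^2\|WT(t)x\|^2\,dt
\le\frac{\beta^2}{2\pi}\int_\RR\|(i\omega-A)^{-1}x\|^2\,d\omega
=\beta^2\int_0^\infty\|T(t)x\|^2\,dt .
\]
This gives the second.
\end{proof}

We now ask how long an output must be watched before its whole energy is under
control, that is, for which $\tau$ we have
\begin{equation}\label{eq:cont}
\|y_x\|_{L^2(0,\infty)}\le c\,\|y_x\|_{L^2(0,\tau)}\qquad(x\in D(A)).
\end{equation}
For $r\ge0$ let $q(r)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:q}
\|C(s-A)^{-1}x\|^2\le\frac{q(r)}{2\pi}\int_\RR\|C(r+i\omega-A)^{-1}x\|^2\,d\omega
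=q(r)\int_0^\infty e^{-2rt}\|y_x(t)\|^2\,dt
\end{equation}
whenever $\re s=r$ and $x\in D(A)$. The {\em density} of the system is
\[
\tau_d=\inf_{r\ge0}q(r).
\]
The next theorem is a version of Beurling's density theorem for arbitrary
vector-valued outputs. Its proof bounds the mean arrival time of the energy by a
frequency-domain quantity, in the spirit of the Wigner--Smith time delay
\cite{Smi}.

\begin{theorem}\label{thm:density}
(i) If $r\ge0$ and $\tau>q(r)$, then for all $x\in D(A)$
\[
\int_0^\infty e^{-2rt}\|y_x(t)\|^2\,dt\le
\frac{\tau}{\tau-q(r)}\int_0^\tau e^{-2rt}\|y_x(t)\|^2\,dt .
\]
(ii) Inequality (\ref{eq:cont}) holds for some $\tau$ if and only if
$q(0)<\infty$. In that case it holds for $\tau>\tau_d$ and fails for
$\tau<\tau_d$, and $q(r)\to\tau_d$ as $r\to\infty$.
\end{theorem}

\begin{proof}
(i) Replacing $A$ by $A-r$, we may suppose that $r=0$. Write $q=q(0)$ and
$m_j=\int_0^\infty t^j\|y_x(t)\|^2\,dt$. These moments are finite, because $y_x$
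decays exponentially. The state $(i\omega-A)^{-1}x$ has the output
$v\mapsto\int_0^\infty e^{-i\omega t}y_x(t+v)\,dt$. Applying (\ref{eq:q}) to this
state, with $s=i\omega$, gives
\[
\|C(i\omega-A)^{-2}x\|^2\le q\int_0^\infty
\Big\|\int_0^\infty e^{-i\omega t}y_x(t+v)\,dt\Big\|^2dv .
\]
Integrate with respect to $\omega$ and use Plancherel's theorem on both sides:
\[
m_2\le q\int_0^\infty\!\!\int_0^\infty\|y_x(t+v)\|^2\,dt\,dv=qm_1 .
\]
Since $m_1^2\le m_0m_2$, it follows that $m_1\le qm_0$. Hence
$\int_\tau^\infty\|y_x\|^2\le m_1/\tau\le(q/\tau)m_0$, which is (i).

(ii) Suppose that (\ref{eq:cont}) holds. The left shift
$(S(t)f)(v)=f(t+v)$ satisfies $S(t)y_x=y_{T(t)x}$, and by (\ref{eq:cont}) the
operator $S(\tau)$ has norm less than $1$ on the space of outputs. Summing over
intervals of length $\tau$, we obtain
$\|y_x\|_{L^1(0,\infty)}\le c_1\|y_x\|_{L^2(0,\infty)}$, so that $q(0)\le c_1^2$.
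For $\re s=r$ and $\eps>0$, put $f(t)=e^{-rt}y_x(t)$. Then
\[
\|C(s-A)^{-1}x\|\le\int_0^{\tau+\eps}\|f(t)\|\,dt+e^{-r(\tau+\eps)}\|y_x\|_{L^1}
\le\big(\sqrt{\tau+\eps}+cc_1e^{-r\eps}\big)\|f\|_{L^2(0,\infty)},
\]
because $\|y_x\|_{L^2(0,\tau)}\le e^{r\tau}\|f\|_{L^2(0,\infty)}$. Therefore
\begin{equation}\label{eq:limsup}
\tau_d\le\limsup_{r\to\infty}q(r)\le\tau .
\end{equation}

Conversely, suppose that $q(0)<\infty$ and $\tau>\tau_d$. Choose $r$ with
$q(r)<\tau$, and choose $\tau_1>q(0)$. Using (i) twice, we find that
\[
\|y_x\|_{L^2(0,\infty)}\le c_2\|y_x\|_{L^2(0,\tau_1)}
\le c_2e^{r\tau_1}\|e^{-rt}y_x\|_{L^2(0,\infty)}\le c_3\|y_x\|_{L^2(0,\tau)} .
\]
So (\ref{eq:cont}), and with it (\ref{eq:limsup}), holds for every $\tau>\tau_d$.
This also shows that $q(r)\to\tau_d$.
\end{proof}

\section{The minimal time for general semigroups}\label{sec:main}

We shall use two hypotheses.
\begin{itemize}
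\item[(H1)] $\sup_{\omega\in\RR}\|C(i\omega-A)^{-1}\|<\infty$.
\item[(H2)] If $x\in D(A)$ and $y_x=0$, then $x=0$.
\end{itemize}
The first holds if $C$ is admissible, by Lemma \ref{lem:planch}. It holds for
every $C$ if the semigroup is analytic, since $A(i\omega-A)^{-1}$ is then
uniformly bounded. The second is approximate controllability of (\ref{eq:state}).
It is necessary for $\tmin<\infty$ whenever the operators $T(t)$ are injective,
as they are for groups and for analytic semigroups.

Every $x\in H$ has an output in the sense of distributions on $(0,\infty)$, namely
$y_x=\frac{d}{dt}CA^{-1}T(t)x$. The map $x\mapsto y_x$ is continuous from $H$
into the distributions, and $y_{T(t)x}=S(t)y_x$. Under (H2) it is injective,
because $CA^{-1}T(t)x\to0$ as $t\to\infty$.

Suppose that $q(0)<\infty$, and let $\M$ be the closure of $\{y_x:x\in D(A)\}$ in
$L^2(0,\infty;Y)$. By Theorem \ref{thm:density}, the left shift restricts to an
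exponentially stable semigroup on $\M$, and $\|f\|_{L^1}\le c\|f\|_{L^2}$ for
$f\in\M$. We can thus define $k\in\LL(Y,\M)$ by
\[
\langle f,ke\rangle=\int_0^\infty\langle f(t),e\rangle\,dt\qquad(f\in\M,\ e\in Y).
\]
One may think of $ke$ as the least-squares approximation of the constant signal
$e$ by outputs.

Assume (H2). We say that {\em $Z_\tau$ exists} if, for each $e\in Y$, the delayed
signal $S(\tau)ke$ is the output of a state in $H$. This state is unique and is
denoted by $Z_\tau e$. By the closed graph theorem, $Z_\tau\in\LL(Y,H)$. For any
$Z\in\LL(Y,H)$ put
\[
\beta(Z)=\sup_{\omega\in\RR}\|A(i\omega-A)^{-1}Z\| .
\]
The {\em condensation time} is
\[
\tau_c=\inf\{\tau\ge0:\ Z_\tau\ \hbox{exists and}\ \beta(Z_\tau)<\infty\}.
\]
For an analytic semigroup $\beta(Z)$ is always finite, so $\tau_c$ is just the
time after which the signals $ke$ come from states in $H$.

\begin{theorem}\label{thm:main}
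Assume (H1) and (H2). If $q(0)=\infty$, then the system (\ref{eq:state}) is not
null-controllable in any time. Otherwise
\[
\tmin=\max\{\tau_d,\tau_c\}.
\]
If the system is exactly controllable in some time, then the infimum of such
times is $\tau_d$.
\end{theorem}

We begin the proof by separating the finite horizon from the infinite one, as is
done for exponentials in \cite{FR,JPP10}. Consider the inequality
\begin{equation}\label{eq:inf}
\|T(\tau)x\|\le c\,\|y_x\|_{L^2(0,\infty)}\qquad(x\in D(A)),
\end{equation}
and let $\tau_\infty$ be the infimum of the $\tau\ge0$ for which it holds. It
then holds for every $\tau>\tau_\infty$.

\begin{lemma}\label{lem:split}
Assume (H1). If $q(0)=\infty$, then $\tmin=\infty$. Otherwise
$\tmin=\max\{\tau_d,\tau_\infty\}$, and (\ref{eq:obs}) is equivalent to
(\ref{eq:inf}) for each $\tau>\tau_d$.
\end{lemma}

\begin{proof}
Suppose that (\ref{eq:obs}) holds. Then so does (\ref{eq:inf}). Moreover, Lemma
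\ref{lem:planch} gives
\[
\|y_x\|_{L^2(\tau+\eps,\infty)}\le c_\eps\|T(\tau)x\|\le c\,c_\eps\|y_x\|_{L^2(0,\tau)},
\]
so (\ref{eq:cont}) holds at time $\tau+\eps$ for every $\eps>0$. By Theorem
\ref{thm:density}, $q(0)<\infty$ and $\tau\ge\tau_d$. Conversely, if
$q(0)<\infty$ and $\tau>\tau_d$, then (\ref{eq:cont}) holds, and together with
(\ref{eq:inf}) it yields (\ref{eq:obs}).
\end{proof}

The second step turns the lower estimate (\ref{eq:inf}) into an upper estimate
for another system. For $Z\in\LL(Y,H)$ let
\[
\Phi_Zu=\int_0^\infty T(t)Zu'(t)\,dt\qquad(u\in C_c^\infty((0,\infty);Y)),
\]
and let $\alpha(Z)\in[0,\infty]$ be the norm of $\Phi_Z$ as a map from $L^2$ to
$H$. Integration by parts shows that $\alpha(Z)$ is the admissibility constant of
$Z^*A^*$ for the adjoint semigroup. Lemma \ref{lem:planch}, applied to that
semigroup, gives
\begin{equation}\label{eq:ab}
\beta(Z)\le c\,\alpha(Z),\qquad \alpha(T(\eps)Z)\le c\,\eps^{-1}\beta(Z),
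\end{equation}
with $c$ independent of $Z$ and $\eps$. In finite dimensions the next lemma
reflects the fact that the inverse of a Gramian is again a Gramian, which is used
in the theory of all-pass systems \cite{Glo}.

\begin{lemma}\label{lem:dual}
Assume (H2) and $q(0)<\infty$. Then (\ref{eq:inf}) holds if and only if $Z_\tau$
exists and $\alpha(Z_\tau)<\infty$. The best constant in (\ref{eq:inf}) is
$\alpha(Z_\tau)$.
\end{lemma}

\begin{proof}
Let $\A$ be the generator of the left shift on $\M$; adjoints of $\A$ and $S(t)$
are taken in $\M$. Define $E_\omega:\M\to Y$ by
$E_\omega f=\int_0^\infty e^{-i\omega t}f(t)\,dt$, so that $k=E_0^*$. For
$f\in\M$ we have
\[
\langle(i\omega-\A)^{-1}f,f\rangle
=\iint_{t>v>0}\langle e^{-i\omega t}f(t),e^{-i\omega v}f(v)\rangle\,dt\,dv .
\]
Twice the real part of this is $\|E_\omega f\|^2$, and hence
\begin{equation}\label{eq:key}
E_\omega^*E_\omega=(i\omega-\A)^{-1}+\big((i\omega-\A)^{-1}\big)^* .
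\end{equation}
Taking $\omega=0$, we find that $\|k^*\A^*g\|^2=-2\re\langle\A^*g,g\rangle$ for
$g\in D(\A^*)$. Consequently
\[
\int_0^\infty\|k^*\A^*S(t)^*g\|^2\,dt
=-\int_0^\infty\frac{d}{dt}\|S(t)^*g\|^2\,dt=\|g\|^2 .
\]
Thus the map $\Phi u=\int_0^\infty S(t)ku'(t)\,dt$ extends to an operator from
$L^2(0,\infty;Y)$ to $\M$ whose adjoint is an isometry.

Suppose that (\ref{eq:inf}) holds. Then $Xy_x=T(\tau)x$ defines an operator
$X\in\LL(\M,H)$ with $\|X\|\le c$. By continuity, $XS(t)=T(t)X$ and
$y_{Xf}=S(\tau)f$ for all $f\in\M$. Hence $Z_\tau=Xk$ exists and
$\Phi_{Z_\tau}=X\Phi$, so $\alpha(Z_\tau)\le c$.

Conversely, suppose that $Z=Z_\tau$ exists and $\alpha(Z)<\infty$. The output of
$T(t)Ze$ is $S(\tau)S(t)ke$. So the output of $\Phi_Zu$ is $S(\tau)\Phi u$, first
for smooth $u$ and then for all $u\in L^2$. Given $x\in D(A)$, take
$u=\Phi^*y_x$. Then $\Phi_Zu$ and $T(\tau)x$ both have the output $S(\tau)y_x$,
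and by (H2) they coincide. Therefore
$\|T(\tau)x\|\le\alpha(Z)\|u\|=\alpha(Z)\|y_x\|_{L^2(0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Z_\tau$ exists, then so does $Z_{\tau+\eps}=T(\eps)Z_\tau$. Lemma
\ref{lem:dual} and (\ref{eq:ab}) therefore show that $\tau_\infty=\tau_c$, and
the statements on null controllability follow from Lemma \ref{lem:split}.

Exact controllability in time $\tau$ implies (\ref{eq:obs}), and so forces
$q(0)<\infty$ and $\tau\ge\tau_d$. It also implies that
$\|x\|\le c\|y_x\|_{L^2(0,\infty)}$. Combined with (\ref{eq:cont}), this gives
exact controllability in every time greater than $\tau_d$.
\end{proof}

\section{Single-input systems with Jordan blocks}\label{sec:jordan}

In this section $Y=\CC$. We suppose that $A$ has distinct eigenvalues
$(\lambda_n)$, of finite algebraic multiplicities $(K_n)$, and that its
generalized eigenvectors span a dense subspace of $H$. They need not form a
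basis. We also suppose that $C$ annihilates no eigenvector, which is clearly
necessary for (\ref{eq:obs}).

Each $\lambda_n$ then has a single Jordan chain
$\phi_{n,0},\dots,\phi_{n,K_n-1}$, where $(A-\lambda_n)\phi_{n,j}=\phi_{n,j-1}$
and $\phi_{n,-1}=0$. Put
\[
\phi_n(z)=\sum_{j=0}^{K_n-1}(z-\lambda_n)^j\phi_{n,j},\qquad
\psi_n(z)=\frac{\phi_n(z)}{C\phi_n(z)},\qquad
B_N(z)=\prod_{n\le N}\Big(\frac{z-\lambda_n}{z+\overline{\lambda_n}}\Big)^{K_n}.
\]
The function $\psi_n$ is holomorphic near $\lambda_n$. For $\re s\ge0$ define
\begin{equation}\label{eq:gamma}
\Gamma_N(s,\tau)=\sum_{n\le N}\Res_{z=\lambda_n}\frac{e^{\tau z}\psi_n(z)}{(s-z)B_N(z)}\in H .
\end{equation}
For a simple eigenvalue the residue is
$e^{\tau\lambda_n}\phi_{n,0}\big/\big((s-\lambda_n)B_N'(\lambda_n)\,C\phi_{n,0}\big)$.
Finally, let
\[
\rho(r)=\sup_{\re s=r}\ \sum_nK_n\frac{2\re(s-\lambda_n)}{|s-\lambda_n|^2},
\qquad \Delta=\inf_{r\ge0}\rho(r).
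\]

\begin{theorem}\label{thm:scalar}
For such a system, under (H1),
\[
\tmin=\max\Big\{\Delta,\ \inf\big\{\tau\ge0:\ \sup_{N}\sup_{\omega\in\RR}
\|\Gamma_N(i\omega,\tau)\|<\infty\big\}\Big\}.
\]
If the semigroup is analytic, then $\tmin=\infty$ when
$\sum_nK_n/|\lambda_n|=\infty$, and otherwise
\[
\tmin=\inf\big\{\tau\ge0:\ \sup_N\|\Gamma_N(0,\tau)\|<\infty\big\}.
\]
\end{theorem}

\begin{proof}
Let $H_N$ be the span of the first $N$ chains. The union of these spaces is dense
in $H$ and is mapped onto itself by $A^{-1}$, so it is dense in $D(A)$ for the
graph norm. Hence the best constants in (\ref{eq:q}) and (\ref{eq:inf}) are the
suprema of those for the restrictions to $H_N$. Each restriction satisfies (H2),
since a nonzero unobservable subspace of $H_N$ would contain an eigenvector.
Being finite-dimensional, it also has $q(0)<\infty$.

Apply (\ref{eq:key}) to the restriction of $A-r$ to $H_N$. The generator $\A$ is
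similar to this restriction, and $E_\omega$ has rank at most one. Taking traces,
we obtain
\begin{equation}\label{eq:trace}
\|E_\omega\|^2=\tr E_\omega^*E_\omega=2\re\sum_{n\le N}\frac{K_n}{r+i\omega-\lambda_n}.
\end{equation}
Thus $q(r)=\rho(r)$ and $\tau_d=\Delta$. If $\re\lambda_n\le-\delta<0$ for all
$n$, then a termwise comparison gives $\rho(0)\le(1+r/\delta)^2\rho(r)$. So
$q(0)<\infty$ exactly when $\Delta<\infty$. By Lemma \ref{lem:split}, it remains
to compute $\tau_\infty$.

We have $(A-z)\psi_n(z)=O((z-\lambda_n)^{K_n})$. Hence multiplying the $n$th
function in (\ref{eq:gamma}) by $f(z)$, with $f$ holomorphic near $\lambda_n$, has
the same effect as applying $f(A)$ to its residue. In particular,
\begin{equation}\label{eq:calc}
\Gamma_N(s,\tau)=-A(s-A)^{-1}T(\tau)\Gamma_N(0,0).
\end{equation}
Let $g$ be the output of $\Gamma_N(0,0)$, and put $\theta=1/B_N$. Since
$C\psi_n=1$, the Laplace transform of $g$ is
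\[
\hat g(\zeta)=\sum_{n\le N}\Res_{z=\lambda_n}\frac{\theta(z)}{z(z-\zeta)}
=\frac{\theta(0)-\theta(\zeta)}{\zeta}\qquad(\re\zeta>0),
\]
because the residues of this rational function sum to zero. Now $\theta$ vanishes
to order $K_n$ at $-\overline{\lambda_n}$. So $\hat g$ agrees there, to that
order, with the Laplace transform of the constant $\theta(0)$. This says that
$\langle f,g\rangle=\overline{\theta(0)}\int_0^\infty f$ for
$f(t)=t^je^{\lambda_nt}$, $j<K_n$, $n\le N$. These functions span the outputs of
$H_N$, and $|\theta(0)|=1$.

It follows that, for the restriction to $H_N$, the vector $Z_\tau$ is a
unimodular multiple of $\Gamma_N(0,\tau)$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:sections}
(\ref{eq:inf})\ \hbox{holds}\quad\Longleftrightarrow\quad
\sup_N\alpha(\Gamma_N(0,\tau))<\infty .
\end{equation}
By (\ref{eq:calc}) we have
$\beta(\Gamma_N(0,\tau))=\sup_\omega\|\Gamma_N(i\omega,\tau)\|$, and
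(\ref{eq:ab}) now gives the stated value of $\tau_\infty$.

If the semigroup is analytic, then (\ref{eq:calc}) gives
$\|\Gamma_N(i\omega,\tau)\|\le c\|\Gamma_N(0,\tau)\|$. Also
$|\lambda_n|\le c|\re\lambda_n|$. So $\rho(0)=\infty$ if
$\sum K_n/|\lambda_n|=\infty$, while otherwise
$\rho(r)\le\sum_n2K_n/(r+|\re\lambda_n|)\to0$ as $r\to\infty$.
\end{proof}

The formula simplifies in the setting of \cite{JPP12}. We call $A$ {\em block
diagonal} if, in some equivalent Hilbert norm, its root spaces are mutually
orthogonal and its restriction $A_n$ to the $n$th one satisfies
$\|A_n-\lambda_n\|\le\min\{1,\frac12|\re\lambda_n|\}$. Every generator which is
in Jordan form with respect to a Riesz basis has this property after a constant
is subtracted. If the $\lambda_n$, counted with multiplicity, satisfy the Blaschke
condition, let $B$ be their Blaschke product in the left half-plane, and put
\[
\gamma_n=\Res_{z=\lambda_n}\frac{\psi_n(z)}{B(z)} .
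\]
The Blaschke condition does hold when $\Delta<\infty$.

\begin{corollary}\label{cor:jordan}
If $A$ is block diagonal, (H1) holds and $\Delta<\infty$, then
\[
\tmin=\max\Big\{\Delta,\ \inf\big\{\tau\ge0:\ \sup_ne^{\tau\re\lambda_n}\|\gamma_n\|<\infty\big\}\Big\}.
\]
For a diagonal system with normalized eigenvectors, $\|\gamma_n\|$ may be
replaced by $1/(|c_n|d_n)$, where
\[
c_n=C\phi_{n,0},\qquad
d_n=\prod_{j\ne n}\Big|\frac{\lambda_n-\lambda_j}{\lambda_n+\overline{\lambda_j}}\Big| .
\]
\end{corollary}

\begin{proof}
For $n\le N$, the $n$th component of $\Gamma_N(s,\tau)$ is
$(B/B_N)(A_n)(s-A_n)^{-1}e^{\tau A_n}\gamma_n$. Each $A_n$ is dissipative, so
$(B/B_N)(A_n)$ is a contraction by von Neumann's inequality. Up to unimodular
factors it tends to the identity as $N\to\infty$. The bound on $A_n-\lambda_n$
therefore gives
\begin{equation}\label{eq:block}
\sup_N\|\Gamma_N(s,\tau)\|^2\asymp
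\sum_n\frac{e^{2\tau\re\lambda_n}\|\gamma_n\|^2}{|s-\lambda_n|^2}\qquad(\re s\ge0),
\end{equation}
with constants independent of $s$.

If the numerators are bounded, then the sum is bounded on the imaginary axis,
because $\rho(0)<\infty$. Conversely, if the sum is bounded there, then taking
$s=i\im\lambda_n$ gives $e^{\tau\re\lambda_n}\|\gamma_n\|\le c|\re\lambda_n|$. So
the numerators are bounded once $\tau$ is replaced by $\tau+\eps$. In the
diagonal case $\|\gamma_n\|=2|\re\lambda_n|/(|c_n|d_n)$, and the factor
$2|\re\lambda_n|$ does not change the infimum.
\end{proof}

\begin{example}
Let $\lambda_n=-1+i\omega_n$, with $(\omega_n)$ real and separated, and let
$c_n=1$. Then $\inf d_n>0$, and $\Delta$ is $2\pi$ times the upper uniform
density of $(\omega_n)$. This is Beurling's theorem. For eigenvalues in a sector
with $\sum1/|\lambda_n|<\infty$ we have $\Delta=0$, and we recover the formula of
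\cite{ABGT} in its Blaschke product form.

For a mixed system, take the eigenvalues $-1+ij$ ($j\in\mathbb Z$) with
coefficients $1$, together with $-1-n^2$ ($n\ge1$) with bounded nonzero
coefficients $c_n$. Here $\Delta=2\pi$. By the product formula for $\sinh$, the
products $d$ are bounded below on the first family and are $e^{-O(n)}$ on the
second. Thus
\[
\tmin=\max\Big\{2\pi,\ \limsup_{n\to\infty}n^{-2}\log(1/|c_n|)\Big\}.
\]
\end{example}

\begin{example}
The growth of the Jordan blocks can by itself produce a minimal time. Fix
$\kappa>0$ and take orthonormal chains with
\[
\lambda_n=-e^{n^2},\qquad K_n=\lceil\kappa n^{-2}e^{n^2}\rceil,\qquad
C\phi_{n,0}=1,\qquad C\phi_{n,j}=0\quad(j\ge1).
\]
The semigroup is analytic and $\Delta=0$. On the disc $|z-\lambda_n|\le1$ the
factors of $B$ with index $l\ne n$ contribute at most
\[
c\sum_{l<n}K_l+c|\lambda_n|\sum_{l>n}K_l/|\lambda_l|=o(|\lambda_n|)
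\]
to $\log|1/B|$. The coordinates of $\gamma_n$ are the residues of
$(z-\lambda_n)^j/B(z)$, $0\le j<K_n$. The last has modulus at least
$(2|\lambda_n|)^{K_n}$. By Cauchy's estimate, each has modulus at most
$(2|\lambda_n|+1)^{K_n}e^{o(|\lambda_n|)}$. Hence
$\log\|\gamma_n\|\sim\kappa|\lambda_n|$, and $\tmin=\kappa$.
\end{example}

\begin{remark}
Suppose instead that $\dim Y=m<\infty$, with the other assumptions of this section
unchanged. The trace in (\ref{eq:trace}) is the same, and it lies between
$\|E_\omega\|^2$ and $m\|E_\omega\|^2$. Hence $\Delta/m\le\tau_d\le\Delta$. The
exact value of $\tau_d$ is given by (\ref{eq:q}), and it now depends on $C$ as
well as on the spectrum.
\end{remark}

\section{Critical times for contraction semigroups}\label{sec:critical}

The loss of $\eps$ in (\ref{eq:ab}) can be avoided whenever the Weiss conjecture
holds. We use the following result from \cite{JP01}.

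\begin{theorem}[Jacob and Partington]\label{thm:JP}
Let $A$ generate a contraction semigroup on $H$, let $\dim Y<\infty$, and let
$W\in\LL(D(A),Y)$. Then $W$ is admissible if and only if
$\sup_{\re s>0}\sqrt{\re s}\,\|W(s-A)^{-1}\|<\infty$.
\end{theorem}

For $Z\in\LL(Y,H)$ write
$w(Z)=\sup_{\re s>0}\sqrt{\re s}\,\|A(s-A)^{-1}Z\|$.

\begin{theorem}\label{thm:critical}
Suppose that the semigroup is contractive in some equivalent Hilbert norm.

(i) Assume (H1), (H2), $\dim Y<\infty$ and $q(0)<\infty$, and let $\tau>\tau_d$.
The system (\ref{eq:state}) is null-controllable in time $\tau$ if and only if
$Z_\tau$ exists and $w(Z_\tau)<\infty$. It is exactly controllable in time $\tau$
if and only if $Z_0$ exists and $w(Z_0)<\infty$.

(ii) Let $A$ be as in Section \ref{sec:jordan}. Let $C$ be any linear functional
on the span of the generalized eigenvectors which annihilates no eigenvector, and
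let $\tau\ge0$. Then the inequality in (\ref{eq:inf}) holds on this span if and
only if
\[
\sup_N\ \sup_{\re s>0}\ \re s\,\|\Gamma_N(s,\tau)\|^2<\infty .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:JP}, applied to $Z^*A^*$ and the adjoint semigroup,
$\alpha(Z)$ is finite if and only if $w(Z)$ is. Part (i) follows from this, Lemma
\ref{lem:dual} and (\ref{eq:cont}).

For (ii) we need uniform constants. The Cauchy--Schwarz inequality gives
$w(Z)\le\alpha(Z)$. Since $A$ is invertible, $w(Z)\ge c\|Z\|$, and the $Z$ with
$w(Z)<\infty$ form a Banach space under $w$. The closed graph theorem, applied to
$Z\mapsto\Phi_Z$, gives $\alpha(Z)\le c'w(Z)$. The proof of (\ref{eq:sections})
for the span of the generalized eigenvectors used only the restrictions of $C$ to
the spaces $H_N$. The result now follows from (\ref{eq:calc}).
\end{proof}

\begin{remark}
Inequality (\ref{eq:inf}) is dual to the infinite-horizon controllability studied
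in \cite{JP06,JPP12}, and $\tau=0$ corresponds to exact controllability. Suppose
that $A$ is block diagonal and the Blaschke condition holds. By (\ref{eq:block}),
the criterion in (ii) then says that
\[
\sum_ne^{2\tau\re\lambda_n}\|\gamma_n\|^2\,\delta_{-\lambda_n}
\]
is a Carleson measure on the right half-plane. For diagonal systems this is the
condition of \cite{JP06}. Thus (ii) extends that result, and
\cite[Thm.~3.2]{JPP12}, to arbitrary Jordan blocks and to contraction semigroups
whose generalized eigenvectors are not a basis. Note that (i) decides the endpoint
$\tau=\tmin$ only when $\tau_c>\tau_d$. We make no claim about $\tau=\tau_d$.
\end{remark}

\section{Bounded perturbations of the generator}\label{sec:perturb}

The perturbation theorem for controllability in \cite{JPP12} keeps the
eigenvectors fixed, and in that situation Corollary \ref{cor:jordan} gives the new
minimal time. Compactness methods for perturbed systems are developed in
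\cite{DO,Ol}. Our last result allows any bounded perturbation of $A$ and any
change of the control operator, and makes no assumption about eigenvectors.

\begin{theorem}\label{thm:perturb}
Let $P\in\LL(H)$. Let $C$ and $C'$ be admissible for $A$ and $A'=A+P$
respectively, with values in spaces of finite dimensions $m$ and $m'$. Suppose
that both systems are exactly controllable in finite time, and let $\tau_*$ and
$\tau_*'$ be the infima of these times. Then
\[
\tau_*/m'\le\tau_*'\le m\tau_* .
\]
In particular, for single inputs the two times are equal.
\end{theorem}

\begin{proof}
We may suppose that both semigroups are exponentially stable. By Theorems
\ref{thm:density} and \ref{thm:main}, $\tau_*=\lim q(r)$ and $\tau_*'=\lim q'(r)$
as $r\to\infty$. Fix $s$ with $\re s=r\ge1$, and write $R=(s-A)^{-1}$ and
$R'=(s-A')^{-1}$. In what follows $c$ is independent of $s$.

Admissibility gives $\|CR\|^2\le c/r$. Exact controllability gives
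$\|Rx\|^2\le c\int_0^{\tau}\|CRT(t)x\|^2\,dt$ for some fixed $\tau$. Summing over
an orthonormal basis, and using that $CR$ has rank at most $m$, we see that the
Hilbert--Schmidt norm of $R$ is at most $c/\sqrt r$. The same holds for $R'$. So
$R'-R=R'PR$ is of trace class, and $|\tr(R'-R)|\le c/r$.

The norm $\|e^{-rt}y_x\|_{L^2(0,\infty)}$ is equivalent to that of $H$. Denote
adjoints for it by $\dagger$, and adjoints for the corresponding norm of
$(A',C')$ by $\ddagger$. By (\ref{eq:key}), applied to $A-r$, the operator
$R+R^\dagger$ is positive for the first norm and has rank at most $m$. The
supremum of its norms over the line $\re s=r$ is $q(r)$. The same holds for
$R'+R'^\ddagger$, with $m'$ and $q'(r)$. Moreover $R'+R'^\dagger$ is of trace
class, and
\[
\tr(R'+R'^\dagger)=\tr(R+R^\dagger)+2\re\tr(R'-R)\le mq(r)+c/r .
\]

We claim that the trace class operator $R'^\ddagger-R'^\dagger$ has trace zero;
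compare \cite{HH}. We have $R'^\ddagger=Q^{-1}R'^\dagger Q$ for an invertible $Q$
which is positive for the first norm. So our operator is the commutator
$[Q^{-1},V]$, where $V=R'^\dagger Q$ is Hilbert--Schmidt. By the Weyl--von Neumann
theorem, $Q^{-1}=Q_1+Q_2$, with $Q_1$ diagonal in an orthonormal basis and $Q_2$
Hilbert--Schmidt. Then $[Q_2,V]$ is of trace class and has trace zero. Hence
$[Q_1,V]$ is of trace class too, and its diagonal vanishes. This proves the claim.

Therefore
$q'(r)\le\sup_{\re s=r}\tr(R'+R'^\ddagger)\le mq(r)+c/r$.
Letting $r\to\infty$ gives $\tau_*'\le m\tau_*$, and the other inequality follows
by symmetry.
\end{proof}

\end{document}
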